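\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{yano}{Yano's Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ejm}[thm]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\res}{Res}
\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\bp{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cN{{\mathcal N}}
\newcommand\fm{{\mathfrak m}}

\title[Yano's problem for surface singularities]{Yano's problem for superisolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yano's problem asks for the generic $b$-exponents of an isolated hypersurface singularity in terms of its topology. We show that it has no general solution in three or more variables: the $\mu$-constant stratum of a single germ can have arbitrarily many components with pairwise different generic Bernstein polynomials. We also solve it, by a closed formula, for all superisolated surface singularities whose tangent cone is an irreducible nodal curve.
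\end{abstract}

\maketitle

\section*{Introduction}

The Bernstein polynomial of an isolated singularity can change in a topologically trivial deformation. Yano proposed in 1982 that, for a plane branch, its generic value can be read off from the topology. The purpose of this paper is to find out what becomes of this principle for surfaces.

Let $f\in\cO=\cO_{\bc^n,0}$ have an isolated critical point, with $f(0)=0$ and Milnor number $\mu$. Its Bernstein polynomial $b_f(s)$ is the monic polynomial of least degree such that $b_f(s)f^s\in\mathcal D[s]f^{s+1}$, and we write $\tilde b_f(s):=b_f(s)/(s+1)$. Let $\tilde H''$ be the saturation of the Brieskorn lattice. By a theorem of Malgrange~\cite{M75}, $\tilde b_f$ is the minimal polynomial of $-\partial_tt$ on $\tilde H''/t\tilde H''$. The $\mu$ eigenvalues $\alpha_1,\dots,\alpha_\mu$ of $\partial_tt$ on this space are the \emph{$b$-exponents}. Each irreducible component of the $\mu$-constant stratum of $f$ has a dense open subset on which the $b$-exponents and the Bernstein polynomial are constant. We call these values \emph{generic}.

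\begin{yano}
Does the topological type of $f$ determine the generic $b$-exponents and the generic Bernstein polynomial? If it does, compute them.
\end{yano}

For plane branches Yano~\cite{Y82} conjectured a generating series. The case of one Puiseux pair is due to Cassou-Nogu\`es~\cite{CN88}. Artal, Cassou-Nogu\`es, Luengo and Melle treated two Puiseux pairs when the monodromy has distinct eigenvalues~\cite{ACLM17}, and they stated the problem for reduced plane curves in~\cite{ACLM18}. Blanco published a proof for all branches in~\cite{Bl21}, whose introduction raises the question of the generic behaviour in any dimension. For semi-quasihomogeneous germs, see Brian\c con, Granger, Maisonobe and Miniconi~\cite{BGMM89} and M.~Saito~\cite{S22}. None of these results is used below.

Our first theorem answers the question negatively in every dimension beyond plane curves.

\begin{thmA}
Let $n\geq3$ and $\nu\geq1$. There is an isolated singularity in $n$ variables whose $\mu$-constant stratum has at least $2^\nu$ irreducible components with pairwise different generic Bernstein polynomials. All the members of this stratum are topologically equivalent.
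\end{thmA}

For $n=3$ the examples are \emph{superisolated}, in the sense of Luengo~\cite{Lu87}. This means that $f=f_d+f_{d+1}+\cdots$, with $f_j$ homogeneous of degree~$j$, that the tangent cone $C=\{f_d=0\}\subset\bp^2$ is reduced, and that $f_{d+1}$ vanishes at no singular point of $C$. Luengo used these germs to show that the $\mu$-constant stratum can be singular. The Bernstein polynomial of an individual example was computed in~\cite{LM12}.

Our second theorem shows that Yano's principle survives when $C$ is irreducible and nodal. Fix $d\geq3$ and $0\leq\delta\leq\binom{d-1}2$, and put
$$
\chi:=d^2-3d+3-\delta,\qquad
\sigma:=\min\left\{\tbinom d3+\delta,\ (d-1)(d-2)\right\}.
$$

\begin{thmB}
For a generic superisolated singularity whose tangent cone is an irreducible curve of degree $d$ with $\delta$ nodes and no other singularities,
\begin{align*}
\sum_{i=1}^\mu t^{\alpha_i}={}&(1-t)\sum_{k\geq3,\ d\nmid k}\min\left\{\tbinom k3,\chi\right\}t^{\frac kd}\\
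&+(1-t)\sum_{k\geq4,\ (d+1)\nmid k}\min\left\{\tbinom{k-1}3,\delta\right\}t^{\frac k{d+1}}\\
&+\sigma t+\bigl((d-1)(d-2)-\sigma\bigr)t^2 .
\end{align*}
\end{thmB}

The generic Bernstein polynomial, with its multiplicities, is given in Corollary~\ref{cor:b}. When $\delta>0$ the monodromy has infinite order, so these germs are not semi-quasihomogeneous. The eigenvalues have multiplicities that grow like $d^2$.

When an eigenvalue is simple, a $b$-exponent is detected by one non-zero integral, as in~\cite{CN88,ACLM17}. Here we need the rank of a matrix of integrals. We degenerate the singularity until many of these integrals become evaluations at the singular points of a plane curve, which turns the computation into an interpolation problem. For nodal curves we solve that problem, using Severi's degeneration to a union of lines and Edmonds' matroid intersection theorem. For other curves its answer depends on the position of the singular points, and this gives Theorem~A. The use of complete intersections to produce reducible equisingular families comes from Greuel, Lossen and Shustin~\cite{GLS00}.

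Section~\ref{sec:int} relates $b$-exponents to twisted integrals, and Section~\ref{sec:cand} proves the upper bounds for Theorem~B. The integrals are computed in Sections~\ref{sec:points} and~\ref{sec:compl}. Theorem~B is proved in Section~\ref{sec:B}. Theorem~A, which needs only Section~\ref{sec:int} and Proposition~\ref{prop:points}, is proved in Section~\ref{sec:A}. The appendix contains a dimension count for general forms.

\numberwithin{equation}{section}

\section{Twisted integrals}\label{sec:int}

From now on $n=3$, and $\fm$ is the maximal ideal of $\cO$. Let $R=\bc[x,y,z]=\bigoplus R_j$ and $r_j:=\dim R_j$. The space $R_{\leq N}$ has dimension $\binom{N+3}3$. The homogeneous parts of $h\in\cO$ are denoted by $h_j$.

\subsection{Asymptotic expansions}

Let $H_\alpha$ be the generalized eigenspace of the monodromy, for the eigenvalue $e^{-2\pi i\alpha}$, in the second cohomology of the Milnor fibre. Let $\cN$ be the logarithm of the unipotent part of the monodromy. For $h\in\cO$ there is an expansion
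$$
\left[\frac{h\,dx\,dy\,dz}{df}\right]_{f=t}=\sum_{\alpha>0}t^{\alpha-1}\,t^{-\cN/2\pi i}\,s_\alpha(h),\qquad s_\alpha(h)\in H_\alpha .
$$
Let $S_\alpha\subset H_\alpha$ be the smallest $\cN$-stable subspace that contains all the $s_\alpha(h)$. We use the following known facts. For the first two see \cite{M75} and \cite[Theorem~13 and \S11]{V80}; for the last two see \cite{V82,SS85}.

\begin{enumerate}
\item[(V1)] We have $S_{\alpha-1}\subset S_\alpha$. The multiplicity of $\alpha$ as a $b$-exponent is $\dim S_\alpha/S_{\alpha-1}$. The multiplicity of $-\alpha$ as a root of $\tilde b_f$ is the nilpotency order of $\cN$ on this quotient.
\item[(V2)] In a $\mu$-constant family the $s_\alpha(h)$ vary holomorphically, and $\dim S_\alpha$ is lower semicontinuous. Over a connected manifold it is maximal outside a proper analytic subset.
\item[(V3)] If $|h|^2|f|^{-2\alpha}$ is integrable near $0$, then $s_\alpha(h)=0$.
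\item[(V4)] The Hodge filtration satisfies $F^3H_1=0$, $F^2H_1\subset S_1$ and $F^1H_1=S_2=H_1$.
\end{enumerate}
By (V4), the Hodge types $(p,q)$ of $H_1$ have $p,q\in\{1,2\}$. Since $\cN$ has type $(-1,-1)$,
\begin{equation}\label{eq:N}
\cN^2H_1=0,\qquad \cN H_1=\cN F^2H_1=\cN S_1\subset S_1 .
\end{equation}

Let $B^*$ be the complement of $\{f=0\}$ in a Milnor ball, and let $\mathcal L_\alpha$ be the rank one local system on $B^*$ defined by $f^{-\alpha}$. A \emph{twisted cycle} is a compact cycle with coefficients in the dual local system. We put
$$
\Phi_\alpha(h):=[h f^{-\alpha}dx\,dy\,dz]\in H^3(B^*,\mathcal L_\alpha),\qquad
\rho_\alpha=\rho_\alpha(f):=\dim\Phi_\alpha(\cO).
$$

\begin{lema}\label{lema:wang}
There is an isomorphism $H^3(B^*,\mathcal L_\alpha)\cong H_\alpha/\cN H_\alpha$ which sends $\Phi_\alpha(h)$ to the class of $s_\alpha(h)$. In particular, if $\rho_\alpha=\dim H_\alpha$ then $\cN H_\alpha=0$, and if $\cN H_\alpha=0$ then $\dim S_\alpha=\rho_\alpha$.
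\end{lema}

\begin{proof}
By the Wang sequence, the twisted $3$-cycles are, up to homology, the tubes over a circle $|t|=\eta$ swept out by the eigenvectors $\gamma(t)$ in the dual of $H_\alpha$. The integral of $hf^{-\alpha}dx\,dy\,dz$ over such a tube is
$$
\oint t^{-\alpha}\left(\int_{\gamma(t)}\frac{h\,dx\,dy\,dz}{df}\right)dt=2\pi i\,\langle s_\alpha(h),\gamma\rangle .\qedhere
$$
\end{proof}

\subsection{Superisolated singularities}

Let $f$ be superisolated and let $U:=\bp^2\setminus C$. One blow-up of the origin resolves the surface $\{f=0\}$, with exceptional curve $C$~\cite{Lu87}. Let $\Delta_p$ and $\mu_p$ be the characteristic polynomial and the Milnor number of $C$ at a singular point $p$. By \cite{St89,Ar94}, those of $f$ are
\begin{equation}\label{eq:char}
\Delta_f(t)=\frac{(t^d-1)^{\chi(U)}}{t-1}\prod_p\Delta_p(t^{d+1}),\qquad
\mu=(d-1)^3+\sum_p\mu_p .
\end{equation}

\begin{lema}\label{lema:stratum}
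A small $\mu$-constant deformation of $f$ consists of superisolated singularities of multiplicity $d$ whose tangent cones form an equisingular family. Its members are topologically equivalent.
\end{lema}

\begin{proof}
The deformation is equimultiple by~\cite{FP24}, and being superisolated is an open condition among germs of multiplicity~$d$. By \eqref{eq:char}, $\sum\mu_p$ is constant. The non-splitting theorem~\cite{Le73} then shows that each singular point of $C$ deforms with constant Milnor number, hence equisingularly. Finally, the sequence $\mu^*=(\mu,(d-1)^2,d-1)$ is constant, so the last assertion follows from~\cite{T73}.
\end{proof}

We also use two classical facts on nodal curves of degree $d$, for which see~\cite{H86}. The first, due to Severi, is that the nodes impose independent conditions on $R_j$ for $j\geq d-2$. Hence they can be smoothed independently, and the curves with $\delta$ nodes form a smooth variety. The second, due to Harris, is that the irreducible curves with $\delta$ nodes form a connected one.

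\subsection{Functionals attached to finite sets}

Fix $N\geq0$. For $p\in\bp^2$, let $L_p\subset R_{\leq N}^*$ be spanned by the functionals $h\mapsto h_j(p)$, $0\leq j\leq N$. Let $Z\subset\bp^2$ be a finite set with Hilbert function $H_Z$, and let $Y\subset R_{\leq N}^*$ be a subspace. For $Z'\subset Z$ we define
$$
\rk_Y(Z'):=\max_{\lambda_p\in L_p}\ \dim\frac{Y+\langle\lambda_p: p\in Z'\rangle}{Y}.
$$
This is the rank function of the matroid of general vectors $\lambda_p\in L_p$ modulo~$Y$. Minors are multilinear in the $\lambda_p$, so \emph{the maximum is still attained if each $\lambda_p$ is restricted to a given spanning subset of $L_p$}.

\begin{lema}\label{lema:matroid}
Let $(Z,Y)$ be the general member of a holomorphic family over a connected manifold, whose monodromy is transitive on $Z$. Then $\rk_Y$ is invariant under a transitive group, and
$$
\dim Y+\rk_Y(Z)\geq\min\Bigl\{\dim Y+|Z|,\ \sum_{j\leq N}H_Z(j)\Bigr\}.
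$$
\end{lema}

\begin{proof}
The ranks are locally constant outside a proper analytic subset, so they are invariant under the monodromy. Suppose that $\rk_Y(Z)<|Z|$. Then $\rk_Y(Z\setminus\{p\})=\rk_Y(Z)$ for some $p$, and hence for every $p$. Choose general $\lambda_q$. The space $Y+\langle\lambda_q:q\neq p\rangle$ does not depend on $p$, and it contains $L_p$ by the maximality of the rank. So it contains $\sum_pL_p$, which has dimension $\sum_{j\leq N}H_Z(j)$.
\end{proof}

\begin{ejm}\label{ejm:families}
We shall apply the lemma to two families.

(a) Let $Z$ be the set of the $\binom d2$ nodes of $d$ lines in general position. The monodromy permutes the lines arbitrarily. A form of degree $j\leq d-2$ which vanishes on $Z$ vanishes on every line, so $H_Z(j)=r_j$ for $j\leq d-2$.

(b) Let $Z$ be the set of the $\binom{d-1}2$ nodes of an irreducible rational nodal curve, with parametrization $\psi$. The triples $(\psi,a,b)$ with $a\neq b$ and $\psi(a)=\psi(b)$ form an irreducible variety, so the monodromy is transitive. A rational curve has no adjoint curve of degree $d-3$, so $H_Z(j)=r_j$ for $j\leq d-3$.
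\end{ejm}

\section{Candidate exponents}\label{sec:cand}

Fix any $M\geq2d$. Let $\Sigma_{d,\delta}$ be the set of superisolated polynomials of degree at most $M$ whose tangent cone is an irreducible nodal curve of degree $d$ with $\delta$ nodes. It is a connected manifold on which $\mu$ is constant. In Theorem~B, \emph{generic} means outside a proper analytic subset of $\Sigma_{d,\delta}$.

For $f\in\Sigma_{d,\delta}$ we have $\chi(U)=\chi$. By \eqref{eq:char}, the only eigenspaces are
\begin{equation}\label{eq:dims}
\dim H_{\frac kd}=\chi,\qquad \dim H_{\frac k{d+1}}=\delta,\qquad \dim H_1=(d-1)(d-2),
\end{equation}
where the fractions are not integers.

\begin{prop}\label{prop:upper}
Let $f\in\Sigma_{d,\delta}$ and $k\geq1$.
\begin{enumerate}
\item If $d\nmid k$, then $\rho_{k/d}\leq\min\{\binom k3,\chi\}$.
\item If $(d+1)\nmid k$, then $\rho_{k/(d+1)}\leq\min\{\binom{k-1}3,\delta\}$.
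\item We have $\dim\cN H_1=\delta$ and $\dim S_1=\delta+\rho_1\leq\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Blow up the origin. Let $E$ be the exceptional plane and $X$ the strict transform of $\{f=0\}$. For $\alpha<1$ the pair $(E,\alpha C)$ is klt, since $C$ is nodal. By inversion of adjunction \cite[Theorem~5.50]{KM98}, the divisor $cE+\alpha X$ is klt for every $c<1$. If $h\in\fm^j$, then $h\,dx\,dy\,dz$ vanishes to order at least $j+2$ along $E$, while $f$ vanishes to order $d$. So (V3) gives
$$
s_\alpha(\fm^j)=0\qquad\text{if }\alpha<1\text{ and }j+3>d\alpha .
$$
For $\alpha<1$, it follows that $\Phi_\alpha$ factors through $R_{\leq k-3}$ if $\alpha=\frac kd$, and through $R_{\leq k-4}$ if $\alpha=\frac k{d+1}$. With \eqref{eq:dims}, this proves (1) and (2) for $\alpha<1$. For $\alpha>1$ they follow from \eqref{eq:dims} and the inequality
\begin{equation}\label{eq:big}
\tbinom{d+1}3\geq d^2-3d+3=\chi+\delta .
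\end{equation}

The residue identifies $H^3(B^*,\bc)$ with $H^2(X\setminus C,\bc)$. Its dimension is the first Betti number of the link, which equals $b_1(C)=(d-1)(d-2)-\delta$. By Lemma~\ref{lema:wang} and \eqref{eq:N}, we get $\dim\cN H_1=\delta$ and $\dim S_1=\delta+\rho_1$. If $h\in\fm^{d-2}$, the residue of $h\,dx\,dy\,dz/f$ is holomorphic on $X$. Since $H^2(X,\bc)$ is spanned by the class of $C$, this residue is exact on $X\setminus C$. Hence $\rho_1\leq\binom d3$.
\end{proof}

The next two sections show that these bounds are attained.

\section{Integrals at the singular points of the tangent cone}\label{sec:points}

In this section $f$ is any superisolated singularity. Let $Z$ be a set of singular points of $C$ with the same log canonical threshold $\beta$. We assume that $e^{2\pi i\beta}$ is a simple root of $\Delta_p$ for every $p\in Z$. Nodes satisfy this condition, with $\beta=1$.

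\begin{prop}\label{prop:points}
Let $N\geq0$ and $\alpha=\frac{\beta+3+N}{d+1}$, and assume that $\alpha\notin\bz$ and $\alpha-\beta\notin\bz$. There are twisted cycles $\Gamma_p$ in $B^*$, for $p\in Z$, which depend only on $\alpha\bmod\bz$ and such that the functionals
$$
J_p(h):=\int_{\Gamma_p}hf^{-\alpha}\,dx\,dy\,dz
$$
have the following properties.
\begin{enumerate}
\item $J_p$ vanishes on $\fm^{N+1}$, and its restriction to $R_N$ is a non-zero multiple of the evaluation at $p$.
\item Suppose that $Z$ imposes independent conditions on $R_{d+2}$. Then, for $f=f_d+f_{d+1}+f_{d+2}$ with $f_{d+2}$ general, the $J_p$ span a space of dimension at least $\rk_0(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p=(0:0:1)$ and use the chart $(x,y,z)\mapsto(xz,yz,z)$. Then $f=z^d(G+w)$, where
$$
G=f_d(x,y,1),\qquad w=zf_{d+1}(x,y,1)+z^2f_{d+2}(x,y,1)+\cdots .
$$
Since $f_{d+1}(p)\neq0$, the functions $x,y,w$ are local coordinates. The integrand becomes $A\,w^{2-d\alpha}(G+w)^{-\alpha}dx\,dy\,dw$, with
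\begin{equation}\label{eq:A}
A=\sum_jh_j(x,y,1)\,w^j\Bigl(\frac zw\Bigr)^{j+2-d\alpha}\frac{\partial z}{\partial w}=:\sum_{e\geq0}A_e(x,y)\,w^e .
\end{equation}

The number $\beta$ is the smallest exponent in the periods of $G$. It occurs for the form $dx\,dy$, and for no form that vanishes at $p$ \cite{V82}. As the eigenvalue is simple, there is an eigencycle $\gamma(\tau)$ in the Milnor fibre $\{G=\tau\}$ such that, for every germ $\varphi$,
$$
\int_{\gamma(\tau)}\frac{\varphi\,dx\,dy}{dG}=\sum_{i\geq0}a_i(\varphi)\,\tau^{\beta+i-1},\qquad a_0(\varphi)=\varphi(0).
$$
Let $\xi$ run along a loop which starts at $0$ and turns once around $1$. For small $w\neq0$ the cycles $\gamma(-w\xi)$ shrink to $p$ at both ends of the loop, so they sweep out a twisted $2$-cycle in $\{G+w\neq0\}$. When $w$ turns around $0$, the resulting monodromy factor is $e^{2\pi i(\beta-(d+1)\alpha)}=1$. Hence these $2$-cycles sweep out a twisted $3$-cycle $\Gamma_p$ over a small circle $|w|=\eta$.

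The integral of $\tau^{\beta+i-1}(\tau+w)^{-\alpha}d\tau$ along $\tau=-w\xi$ is a constant times $w^{\beta+i-\alpha}$. Therefore the term $a_i(A_e)$ comes with the power $w^{e+i-N-1}$, and
\begin{equation}\label{eq:J}
J_p(h)=\sum_{e+i=N}c_i\,a_i(A_e).
\end{equation}
The constant $c_0$ is a non-zero multiple of
$$
(1-e^{-2\pi i\alpha})\,\frac{\Gamma(\beta)\Gamma(1-\alpha)}{\Gamma(\beta+1-\alpha)},
$$
which is not zero by our assumptions. Since $h_j$ contributes only to the $A_e$ with $e\geq j$, statement (1) follows.

For (2), put $f_{d+2}=Tq$ with $T\in\bc$. Then $z/w$ and $\partial z/\partial w$ are functions of $(x,y,Tw)$, so the contribution of $h_j$ to $A_e$ is homogeneous of degree $e-j$ in $T$. Let $a:=f_{d+1}(p)$ and $\kappa:=N+3-d\alpha=\alpha-\beta$. By \eqref{eq:A} and \eqref{eq:J},
\begin{align*}
\lim_{T\to\infty}T^{j-N}J_p(h_j)
&=c_0\,h_j(p)\res_{z=0}z^{j-N-1}\bigl(a+q(p)z\bigr)^{-\kappa}dz\\
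&=c_0\,a^{-\kappa}\binom{-\kappa}{N-j}\Bigl(\frac{q(p)}a\Bigr)^{N-j}h_j(p).
\end{align*}
The binomial coefficients are not zero, because $\kappa\notin\bz$. So these limit functionals span $L_p$ as $q(p)$ varies. The values $q(p)$, $p\in Z$, can be prescribed independently, and rescaling the spaces $R_j$ does not change ranks. Hence the bound holds for a suitable $q$ and large $T$. The $J_p$ are polynomial in $f_{d+2}$, so it holds for general~$f_{d+2}$.
\end{proof}

\begin{cor}\label{cor:arms}
If $k\geq4$ and $(d+1)\nmid k$, then some $f\in\Sigma_{d,\delta}$ satisfies $\rho_{k/(d+1)}(f)\geq\min\{\binom{k-1}3,\delta\}$.
\end{cor}

\begin{proof}
Let $N=k-4$, and let $Z$ be the set of nodes of a general rational curve of degree $d$. Since $\binom d3\geq|Z|$, Lemma~\ref{lema:matroid} and Example~\ref{ejm:families}(b) give $\rk_0(Z)\geq\min\{\binom{k-1}3,|Z|\}$. Hence some set of $\delta$ nodes has rank at least $\min\{\binom{k-1}3,\delta\}$. Keep these nodes and smooth the others. The rank does not drop if the deformation is small, and Proposition~\ref{prop:points}(2) applies with $\beta=1$.
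\end{proof}

\section{Integrals on the complement of the tangent cone}\label{sec:compl}

In this section $\alpha=\frac kd$ with $k\geq3$, and $N:=k-3$. Let $\Omega:=x\,dy\,dz-y\,dx\,dz+z\,dx\,dy$. Write $f=\varphi+g$, where $\varphi=f_d$ and $g=\sum_{i\geq1}g_i$ with $g_i\in R_{d+i}$.

The preimage in a small sphere of a twisted $2$-cycle $\gamma$ of $U$ is a twisted $3$-cycle of $B^*$. We expand $(\varphi+g)^{-\alpha}$ on it and integrate along the Hopf circles. Up to a constant, the value of $\Phi_\alpha(h)$ on this cycle is
\begin{equation}\label{eq:I}
I_\gamma(h):=\sum_{l=0}^N\binom{-\alpha}l\int_\gamma(hg^l)_{N+ld}\ \varphi^{-\alpha-l}\,\Omega .
\end{equation}

\subsection{Smoothing nodes}

Let $\varphi_0\in R_d$ define a nodal curve $C_0$, with set of nodes $Z$ and complement $U_0$. Let $V$ be the second cohomology of $U_0$ twisted by $\varphi_0^{-\alpha}$, and let
$$
\iota:R_N\to V,\qquad\iota(q):=[q\varphi_0^{-\alpha}\Omega].
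$$
We make three assumptions.
\begin{enumerate}
\item[(H1)] Either $\alpha\notin\bz$, or $\alpha=1$ and $C_0$ is irreducible.
\item[(H2)] The map $\iota$ is injective if $\alpha\leq1$, and surjective if $\alpha>1$.
\item[(H3)] The form $g_1$ vanishes at no point of $Z$.
\end{enumerate}
Let $K\subset R_{\leq N}$ be defined by the conditions
$$
\iota(h_N)=0,\qquad\Bigl[\sum_{j<N}h_jg_{N-j}\,\varphi_0^{-\alpha-1}\Omega\Bigr]\in\iota(R_N),
$$
and let $Y\subset R_{\leq N}^*$ be its annihilator. Thus
\begin{equation}\label{eq:Y}
\dim Y=\dim\Bigl(\iota(R_N)+\sum_{j<N}\bigl[R_j\,g_{N-j}\,\varphi_0^{-\alpha-1}\Omega\bigr]\Bigr).
\end{equation}

\begin{prop}\label{prop:smooth}
For every $Z'\subset Z$ there is a superisolated singularity $f$, whose tangent cone is obtained from $C_0$ by smoothing exactly the nodes in $Z'$, such that $\rho_\alpha(f)\geq\dim Y+\rk_Y(Z')$.
\end{prop}

\begin{proof}
We work in an affine chart that contains $Z$. Choose $e_p\in\bc^*$ for $p\in Z'$, and put $e_p=0$ for the other nodes. The nodes impose independent conditions on $R_d$, so the critical values near them are independent functions on $R_d$ at $\varphi_0$. Hence there is an analytic arc $\varphi_t$ such that
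$$
\varphi_t=uv+e_pt
$$
near each $p\in Z$, in coordinates $u,v$ that depend holomorphically on $t$. For small $t>0$ the germ $\varphi_t+tg$ is superisolated, by (H3), and its tangent cone is of the required kind.

Let $K_t\subset R_{\leq N}$ be the kernel of $\Phi_\alpha$ for this germ. Let $h$ be a limit of elements $h(t)\in K_t$, along a sequence $t\to0$. We shall prove that $h\in K$ and that $\lambda_p(h)=0$ for $p\in Z'$. Here $\lambda_p\in L_p$ is a functional which depends only on $e_p$, and these functionals span $L_p$ as $e_p$ varies. For a suitable choice of the $e_p$, this bounds $\dim K_t$ for small $t$ and proves the proposition.

\smallskip
\emph{Cycles of $U_0$.} Such a cycle $\gamma$ persists for small $t$, and \eqref{eq:I} gives
$$
0=\int_\gamma h_N(t)\varphi_t^{-\alpha}\Omega-\alpha t\int_\gamma\sum_{j<N}h_j(t)g_{N-j}\varphi_t^{-\alpha-1}\Omega+O(t^2).
$$
Hence $\iota(h_N)=0$. If $\alpha>1$, this already means that $h\in K$. If $\alpha\leq1$, the injectivity of $\iota$ gives
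\begin{equation}\label{eq:small}
h_N(t)=O(t).
\end{equation}
Dividing by $t$ and passing to a subsequence, we get $h\in K$ again.

\smallskip
\emph{A cycle through $p\in Z'$.} Consider the disc $\{v=e_p\bar u,\ |u|\leq\eta\}$. On it $\varphi_t=e_p(|u|^2+t)$ has no zeros and has constant argument. The boundary of the disc bounds a twisted chain in $U_0$. Indeed, for $\alpha\notin\bz$ the twisted homology of the local complement $\{uv\neq0\}$ vanishes, and for irreducible $C_0$ we have $H_1(U_0,\bc)=0$. The disc and the chain form a twisted cycle $\gamma_p$ in $\{\varphi_t\neq0\}$.

Put $\tau=|u|^2$ and integrate over $\arg u$. For $q$ in a bounded subset of $R_{N+ld}$ we obtain
$$
\int_{\gamma_p}q\,\varphi_t^{-\alpha-l}\Omega
=c\,e_p^{1-\alpha-l}\int_0^{\eta^2}\frac{q(p)+O(t+\tau)}{(t+\tau)^{\alpha+l}}\,d\tau+O(1),
$$
where $c\neq0$ does not depend on $q$ or $l$. If $\alpha+l>1$, the product of this integral with $t^{\alpha+l-1}$ tends to $c\,e_p^{1-\alpha-l}q(p)/(\alpha+l-1)$. Otherwise $l=0$ and $\alpha\leq1$, and the integral is $O(|\log t|)$. In that case \eqref{eq:small} shows that the term $l=0$ of $t^{\alpha-1}I_{\gamma_p}(h(t))$ tends to zero, and that $h_N=0$.

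So the limit of the equation $t^{\alpha-1}I_{\gamma_p}(h(t))=0$ is
$$
\lambda_p(h):=\sum_{l=0}^Nb_l\,e_p^{-l}\,(hg^l)_{N+ld}(p)=0 .
$$
Here $b_l=\binom{-\alpha}l/(\alpha+l-1)$ if $\alpha+l>1$, and we set $b_0=1$ if $\alpha\leq1$. All the $b_l$ are non-zero. Moreover, $(hg^l)_{N+ld}(p)$ equals $g_1(p)^lh_{N-l}(p)$ plus a combination of the $h_j(p)$ with $j<N-l$. By (H3), these $N+1$ functionals form a basis of $L_p$. Hence the $\lambda_p$ span $L_p$ as $e_p$ varies.
\end{proof}

\begin{cor}\label{cor:one}
Some $f\in\Sigma_{d,\delta}$ satisfies $\rho_1(f)\geq\sigma-\delta$.
\end{cor}

\begin{proof}
Here $N=d-3$. Let $C_0$ be a general rational curve and let $g$ be general. The integral of $q\Omega/\varphi_0$ over the small torus at a node $p$ is a non-zero multiple of $q(p)$. By Example~\ref{ejm:families}(b), $\iota$ is injective, and so $\dim Y\geq\binom{d-1}2$. Choose a set $Z'$ of $\binom{d-1}2-\delta$ nodes with $\rk_Y(Z')=\min\{|Z'|,\rk_Y(Z)\}$. Lemma~\ref{lema:matroid} gives
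$$
\dim Y+\rk_Y(Z')\geq\min\left\{(d-1)(d-2)-\delta,\ \tbinom d3\right\}=\sigma-\delta,
$$
and Proposition~\ref{prop:smooth} applies.
\end{proof}

\subsection{Unions of lines}

Now let $d\nmid k$, and let $\varphi_0=\ell_1\cdots\ell_d$ define lines in general position. We need a variant of Anick's theorem~\cite{An86} on general forms in three variables, in which the first form is prescribed. It is proved in the appendix.

\begin{lema}\label{lema:forms}
Let $0\leq N\leq m$, and let $P$ be a product of $a=m-N$ linear forms. For general $q_i\in R_{a+i}$, the ideal $I=(P,q_1,\dots,q_N)$ satisfies
$$
\dim I_m\geq\min\left\{r_m,\ \tbinom{N+3}3-(m+3)\right\}.
$$
\end{lema}

\begin{lema}\label{lema:lines}
Assumption {\rm(H2)} holds, and for general $g$
$$
\dim Y\geq\min\left\{\tbinom{d-2}2,\ \tbinom k3-(d-1)\right\}.
$$
\end{lema}

\begin{proof}
Let $\Psi=\prod\ell_i^{e_i}$, with $e_i\equiv-\alpha\bmod\bz$ and $\sum e_i=1-d$. We claim that
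\begin{equation}\label{eq:iso}
R_{d-4}\to V,\qquad q\mapsto[q\Psi\Omega],
\end{equation}
is an isomorphism. Let $W$ be the space of logarithmic $1$-forms on $U_0$, and let $\omega=d\log(\Psi\ell_1\cdots\ell_{d-1})\in W$. No residue of $\omega$ is an integer. By~\cite{ESV92}, multiplication by $\Psi\ell_1\cdots\ell_{d-1}$ identifies $\bigwedge^2W/(\omega\wedge W)$ with $V$. Let $W'\subset W$ be the hyperplane of forms with no pole on $\ell_d$. Since $\omega\notin W'$, this quotient is $\bigwedge^2W'$, which equals $R_{d-4}\,\Omega/(\ell_1\cdots\ell_{d-1})$. This proves the claim.

If $\alpha>1$, take $\Psi=\varphi_0^{-\alpha}\ell_1^{N-d+4}$. Then \eqref{eq:iso} factors through $\iota$. So $\iota$ is surjective, and $\dim Y=r_{d-4}=\binom{d-2}2$.

If $\alpha<1$, then $N\leq d-4$. Take $P=\ell_1\cdots\ell_{d-4-N}$ and $\Psi=\varphi_0^{-\alpha}/P$. Under \eqref{eq:iso}, the map $\iota$ is multiplication by $P$, so it is injective. For $g_i=q_i\varphi_0/P$, the space in \eqref{eq:Y} is the part of degree $d-4$ of the ideal $(P,q_1,\dots,q_N)$. We conclude by Lemma~\ref{lema:forms} and semicontinuity in~$g$.
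\end{proof}

\begin{cor}\label{cor:main}
If $k\geq3$ and $d\nmid k$, then some $f\in\Sigma_{d,\delta}$ satisfies $\rho_{k/d}(f)\geq\min\{\binom k3,\chi\}$.
\end{cor}

\begin{proof}
Take the lines and $g$ general, and identify $Z$ with the set of edges of the complete graph on the lines. We first find a connected spanning subgraph $Z'$ with
\begin{equation}\label{eq:Z}
|Z'|=\tbinom d2-\delta\geq d-1,\qquad\rk_Y(Z')=\min\{|Z'|,\rk_Y(Z)\}.
\end{equation}

Suppose that a matroid on $Z$ is invariant under a transitive group. Averaging over the translates of a basis gives $\rk(S)\geq\rk(Z)\,|S|/|Z|$ for every $S\subset Z$. This applies both to $\rk_Y$ and to the rank function $\rk'$ of the graphic matroid. Hence
$$
\rk_Y(S)+\rk'(Z\setminus S)\geq\min\{\rk_Y(Z),d-1\}.
$$
By Edmonds' theorem~\cite{Ed70}, the minimum of the left side over $S$ is the largest size of a set that is independent in both matroids. So there is a forest with $\min\{\rk_Y(Z),d-1\}$ edges which is independent for $\rk_Y$. If $\rk_Y(Z)\leq d-1$, this forest is a basis for $\rk_Y$; we complete it to a spanning tree and then add arbitrary edges. Otherwise it is a spanning tree; we add edges, keeping the set independent for as long as possible. In both cases we reach \eqref{eq:Z}.

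Since $Z'$ is connected and spanning, smoothing its nodes gives an irreducible curve with $\delta$ nodes. By Proposition~\ref{prop:smooth}, Lemma~\ref{lema:matroid} and Example~\ref{ejm:families}(a), some $f\in\Sigma_{d,\delta}$ has
$$
\rho_{k/d}(f)\geq\min\left\{\dim Y+|Z'|,\ \tbinom k3,\ \tbinom{d+1}3\right\}.
$$
Now $\binom{d-2}2+|Z'|=\chi$ and $|Z'|\geq d-1$. So Lemma~\ref{lema:lines} gives $\dim Y+|Z'|\geq\min\{\chi,\binom k3\}$, and \eqref{eq:big} finishes the proof.
\end{proof}

\section{Yano's problem for nodal tangent cones}\label{sec:B}

\begin{proof}[Proof of Theorem B]
By Corollaries~\ref{cor:arms}, \ref{cor:one} and~\ref{cor:main}, each bound of Proposition~\ref{prop:upper} is attained at some point of $\Sigma_{d,\delta}$.

For non-integral $\alpha>1$ the bound is $\dim H_\alpha$, by \eqref{eq:big}. Lemma~\ref{lema:wang} then gives $\cN H_\alpha=0$ at one point of $\Sigma_{d,\delta}$, and hence at all of them. So $\dim S_\alpha=\rho_\alpha$ for every $\alpha\notin\bz$.

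By (V2), outside a proper analytic subset of $\Sigma_{d,\delta}$ we have $\dim S_1=\sigma$ and
$$
\dim S_{\frac kd}=\min\left\{\tbinom k3,\chi\right\},\qquad
\dim S_{\frac k{d+1}}=\min\left\{\tbinom{k-1}3,\delta\right\}
$$
for the finitely many non-integral positive indices below $2$. The same equalities hold for larger indices, because $S_{\alpha-1}\subset S_\alpha$. Finally $S_2=H_1$ by (V4). The formula follows from (V1), which says that $\sum_it^{\alpha_i}=(1-t)\sum_\alpha\dim S_\alpha\,t^\alpha$.
\end{proof}

\begin{cor}\label{cor:b}
For generic $f\in\Sigma_{d,\delta}$, the roots of $\tilde b_f$ are the following, where $\binom j3$ is read as $0$ for $j<0$:
\begin{enumerate}
\item the simple roots $-\frac kd$, for $k\geq3$, $d\nmid k$ and $\binom{k-d}3<\chi$;
\item the simple roots $-\frac k{d+1}$, for $k\geq4$, $(d+1)\nmid k$ and $\binom{k-d-2}3<\delta$;
\item the root $-1$, which is simple if $\delta=0$ and double if $\delta>0$;
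\item the simple root $-2$, if $(d,\delta)$ is one of $(3,0)$, $(4,0)$, $(4,1)$, $(5,0)$, $(5,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply (V1). For the integral roots use \eqref{eq:N} and Proposition~\ref{prop:upper}(3). The five pairs are those for which $\sigma<(d-1)(d-2)$.
\end{proof}

\begin{ejm}
For a quartic with three nodes, $\mu=30$ and the generic series is
$$
t^{\frac34}+t^{\frac45}+6t+3t^{\frac65}+4t^{\frac54}+3t^{\frac75}+4t^{\frac32}+3t^{\frac85}+3t^{\frac74}+2t^{\frac95}.
$$
\end{ejm}

\section{Singularities with many generic Bernstein polynomials}\label{sec:A}

\subsection{A reducible family of configurations}

Let $\mathcal W$ be the variety of tuples $(Z,D_1,\dots,D_{26})$ of the following kind. The set $Z\subset\bp^2$ has $33$ points. The $D_j$ are smooth curves of degree $11$ through $Z$, they are pairwise transversal, and no three of them meet outside $Z$.

We call $Z$ \emph{ordinary} if it splits into sets of $15$, $10$, $6$ and $2$ points which impose independent conditions on $R_4$, $R_3$, $R_2$ and $R_1$, respectively. This is a non-empty Zariski open condition on sets of $33$ points. It implies that $\rk_0(Z)=33$ for $N=4$, and that $Z$ lies on no cubic.

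\begin{lema}\label{lema:config}
There are open subsets $\mathcal W',\mathcal W''\subset\mathcal W$, whose closures have a common point $w_*$, such that $Z$ lies on a cubic at every point of $\mathcal W'$ and is ordinary at every point of $\mathcal W''$.
\end{lema}

\begin{proof}
Let $\mathcal W_0$ be the locus where $Z$ lies on no cubic, and let $H$ be the class of a line on $D_1$. By Serre duality, $h^1(\mathcal I_Z(11))=h^0(D_1,Z-3H)$. The divisor $Z-3H$ has degree $0$, and the system $|3H|$ is cut out by cubics. So this number vanishes on $\mathcal W_0$. There $h^0(\mathcal I_Z(11))=45$, and
$$
\dim\mathcal W_0\leq66+26\cdot44=1210 .
$$
Let $\mathcal W_1$ be the locus where $Z$ is the transversal intersection of a smooth cubic with a curve of degree $11$. Such sets $Z$ form an irreducible family of dimension $9+32$, and they have $h^0(\mathcal I_Z(11))=46$. We shall see that $\mathcal W_1$ is not empty, so it is irreducible of dimension $41+26\cdot45=1211$. Therefore the closure of $\mathcal W':=\mathcal W\setminus\overline{\mathcal W_0}$ contains $\mathcal W_1$.

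Let $\mathcal W''$ be the locus where $Z$ is ordinary. It remains to find a point of $\mathcal W_1$ in its closure. Let $Z_0=\{Q=D=0\}$ be a transversal intersection as above, with $\deg Q=3$, contained in an affine chart. The space
$$
\Lambda_0:=H^0(\mathcal I_{Z_0}(11))=\bc D\oplus Q\,R_8
$$
generates $\mathcal I_{Z_0}(11)$. So it defines a morphism $\psi$ from the blow-up $S$ of $\bp^2$ at $Z_0$ to $\bp(\Lambda_0^*)$. The Euler--Jacobi formula gives a relation $\sum_{p\in Z_0}c_pF(p)=0$, valid for all $F\in R_{11}$, with every $c_p\neq0$. For a family $v=(v_p)$ of tangent vectors at the points of $Z_0$, define
$$
\theta_v\in\Lambda_0^*,\qquad\theta_v(F):=\sum_pc_p\,\partial_{v_p}F(p).
$$
On $Q\,R_8\cong R_8$ these functionals include the evaluations at all the points of $Z_0$. So they form a vector space of dimension at least $4$. As $\psi(S)$ has dimension at most $2$, we can choose $v$ with $\theta_v\neq0$ and $[\theta_v]\notin\psi(S)$. Then $\Lambda:=\ker\theta_v$ has no base points on $S$. By Bertini's theorem, $26$ general members of $\Lambda$ and the exceptional curves form a simple normal crossing divisor on $S$. These members define a point $w_*\in\mathcal W_1$.

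Choose an analytic arc $Z_t$ through $Z_0$, with velocity $v$, which is ordinary for small $t\neq0$ and imposes independent conditions on $R_{11}$ there. The spaces $H^0(\mathcal I_{Z_t}(11))$, $t\neq0$, extend to a subbundle of $R_{11}$ of rank $45$ over the disc. Let $F_t$ be a section. Differentiating $F_t(p_t)=0$ and using the relation, we get $\theta_v(F_0)=0$. So the fibre at $t=0$ is $\Lambda$. The $26$ curves therefore deform to curves through $Z_t$, and $w_*$ lies in the closure of $\mathcal W''$.
\end{proof}

\subsection{Marking the points}

To apply Proposition~\ref{prop:points} we need a simple eigenvalue at the points of $Z$. Let $m>28$ be a prime. We say that a curve germ has \emph{type $m$} if it consists of $26$ smooth branches and one branch equisingular to $y^m=x^{m+1}$, all with different tangents.

Its minimal embedded resolution consists of the divisors with weights $(1,1)$ and $(i,i+1)$, for $1\leq i\leq m$. Their multiplicities are $m+26$ and $i(m+27)$, and their log discrepancies are $2$ and $2i+1$. Since $m>26$, the log canonical threshold is
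$$
\beta(m)=\frac{2m+1}{m(m+27)} .
$$
By A'Campo's formula~\cite{AC75}, the characteristic polynomial is
$$
\Delta^{(m)}(t)=\frac{(t-1)(t^{m+26}-1)^{25}(t^{m(m+27)}-1)}{t^{m+27}-1}.
$$
The order of $e^{2\pi i\beta(m)}$ is divisible by $m$, so this number is a simple root of $\Delta^{(m)}$.

Choose primes $28<m_1<\dots<m_\nu$ with $m_j\equiv1\bmod m_i$ for $i<j$, and put $\beta_j:=\beta(m_j)$. For $i\neq j$, the prime $m_i$ divides none of $m_j$, $m_j+26$, $m_j+27$. Hence the root of unity attached to $\beta_i$ is not a root of $\Delta^{(m_j)}$.

\begin{proof}[Proof of Theorem A]
We begin with $n=3$. Take $\nu$ general projective translates of $w_*$, with point sets $Z_1,\dots,Z_\nu$. Choose affine coordinates in which all these points are finite and none of the curves has a horizontal tangent at them. At each $(x_0,y_0)\in Z_i$, consider the ideal generated by the monomials
$$
(x-x_0)^a(y-y_0)^b,\qquad m_ia+(m_i+1)b\geq m_i(m_i+1).
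$$
Together these ideals define an ideal sheaf $\mathcal J$. Let $C'$ be a general member of $|\mathcal J(e)|$, for $e$ large. Let $C$ be the union of $C'$ and the $26\nu$ curves of degree $11$. By Bertini's theorem, $C$ has type $m_i$ at the points of $Z_i$, and its other singular points are nodes. We may assume that $H^1(\mathcal J(e))=0$. Then every small deformation of the $\nu$ configurations extends to an equisingular deformation of $C$.

Let $d=\deg C$, and let $f=f_d+f_{d+1}$ be a superisolated singularity with tangent cone $C$. Put
$$
a_i:=\frac{\beta_i+7}{d+1}.
$$
As $d$ is large, $0<a_i<\beta_i<1$. In particular $da_i=\beta_i+7-a_i$ is not an integer.

Let $\Sigma$ be a small representative of the $\mu$-constant stratum of $f$ in a space of jets of high order. Up to a smooth factor, this is the stratum in the miniversal unfolding. By Lemma~\ref{lema:stratum}, its members are superisolated and topologically equivalent, and their tangent cones are equisingular deformations of $C$. Following the components and the marked points gives a continuous map $\Sigma\to\mathcal W^\nu$.

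Consider any member of $\Sigma$. By \eqref{eq:char} and the choice of the primes, $\dim H_{a_i}=33$. Apply Proposition~\ref{prop:points} to its set $Z_i$ with $\alpha=a_i+1$, so that $N=d+5$. The space $R_N$ separates the $33$ points, so the functionals $J_p$ are independent. By Lemma~\ref{lema:wang}, $S_{a_i+1}=H_{a_i}$, the operator $\cN$ vanishes on this space, and the cycles $\Gamma_p$ form a basis of the twisted homology.

Now take $\alpha=a_i$, so that $N=4$. The cycles are the same, hence $\dim S_{a_i}$ is the rank of the new functionals $J_p$. By (V1),
\begin{equation}\label{eq:crit}
b(-1-a_i)=0\iff\text{the $J_p$, $p\in Z_i$, are dependent for }N=4,
\end{equation}
where $b$ is the Bernstein polynomial of the member.

Suppose that $Z_i$ lies on a cubic. Then $H_{Z_i}(4)\leq15-3=12$. By Proposition~\ref{prop:points}(1), the rank is at most $\dim R_{\leq3}+12=32$, so $-1-a_i$ is a root. Suppose instead that $Z_i$ is ordinary. By Proposition~\ref{prop:points}(2), the rank is $33$ for a general term of degree $d+2$, which can be taken arbitrarily small. By (V2), $-1-a_i$ is then not a root on a whole neighbourhood of that member in $\Sigma$.

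Let $I\subset\{1,\dots,\nu\}$. By Lemma~\ref{lema:config}, we can move the $i$-th configuration slightly into $\mathcal W'$ for $i\in I$, and into $\mathcal W''$ for $i\notin I$. Thus every neighbourhood of $f$ in $\Sigma$ contains a non-empty open set on which
$$
b(-1-a_i)=0\iff i\in I .
$$
So some irreducible component of the germ $(\Sigma,f)$ has a generic Bernstein polynomial with this property. Different sets $I$ give different polynomials, which proves the theorem for $n=3$.

For $n>3$, take $f+x_4^2+\dots+x_n^2$. Adding squares changes neither the base of the miniversal unfolding nor the $\mu$-constant stratum. It preserves topological equivalence, and it shifts the roots of the reduced Bernstein polynomial by $-\frac{n-3}2$, see \cite[Theorem~0.8]{S94}.
\end{proof}

\appendix
\section{A technical proof}

\begin{proof}[Proof of Lemma~\ref{lema:forms}]
Put $T:=\binom{N+3}3$. We shall prove that
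\begin{equation}\label{eq:core}
r_m+3\leq T\quad\Longrightarrow\quad I_m=R_m .
\end{equation}

This implies the lemma. Indeed, suppose that $r_m+3>T$. If also $r_N+3>T$, then $\dim I_m\geq r_N\geq T-2$. Otherwise let $m'\in[N,m-1]$ be the largest integer with $r_{m'}+3\leq T$. Write $P=P'P''$ with $\deg P''=m-m'$, and take the $q_i$ divisible by $P''$. Applying \eqref{eq:core} to $P'$, we get
$$
\dim I_m\geq r_{m'}=r_{m'+1}-(m'+2)\geq T-m'-4\geq T-(m+3).
$$

\smallskip
\emph{The case $N\leq5$.} The hypothesis of \eqref{eq:core} forces $m\leq2N-2$, that is, $a\leq N-2\leq3$. We may assume that $a\geq1$. The algebra $R/(P,q_1,q_2)$ is a complete intersection with socle in degree $3a$, and $m\geq2a+2$. So its dimension in degree $m$ is at most $r_{a-2}\leq a$. Each of the remaining $N-2\geq a$ general forms lowers this dimension, as long as it is positive.

\smallskip
\emph{An inequality.} From now on $N\geq6$. We claim that
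\begin{equation}\label{eq:D}
D(e):=\sum_{i=1}^er_{N-i}-(r_m-r_{m-e})\geq2\qquad(1\leq e\leq N-1).
\end{equation}
Since $D(e)$ decreases with $m$, it suffices to check this for the largest $m$ with $r_m+3\leq T$. For $N\geq6$ we have $r_{2N-1}+3\leq T\leq\binom{r_{N-1}}2$. So this $m$ satisfies $2N-1\leq m\leq r_{N-1}-3$. The increments $r_{N-e}-(m+2-e)$ of $D$ do not increase with $e$, so $D$ is concave. At the two ends,
\begin{align*}
D(1)&=r_{N-1}-m-1\geq2,\\
D(N-1)&=(T-r_m-1)+(r_{m-N+1}-r_N)\geq2 .
\end{align*}
This proves \eqref{eq:D}.

\smallskip
\emph{Reduction to a stratification.} For $h\in R_{\leq N-1}$, put
$$
c(h):=\dim\bigl(R/(P,h_0,\dots,h_{N-1})\bigr)_m .
$$
Consider the pairs $(q,h)$ such that $\sum_jh_jq_{N-j}=0$ in $(R/P)_m$. For fixed $h$, this imposes $r_m-r_N-c(h)$ independent linear conditions on $q$. Suppose that $R_{\leq N-1}$ is a finite union of constructible sets, on each of which $c$ is at most the codimension of the set. Then, for general $q$, the solutions $h$ form a space of codimension at least $r_m-r_N=\dim(R/P)_m$. This means that $I_m=R_m$. So it suffices to construct such sets. The point $h=0$ is one of them, because $r_m-r_N\leq T-r_N$.

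\smallskip
\emph{Coprime tuples.} Let $h\in R_{\leq u}$, for any $u$, have homogeneous parts with no common factor. Let $j$ be the first index with $h_j\neq0$, and let $i$ be the first index such that $h_0,\dots,h_i$ have no common factor. If $j=0$, then $i=0$ and the parts generate $R$. Otherwise $i>j$, and their ideal contains a regular sequence of degrees $j$ and $i$. In both cases every graded piece of the quotient has dimension at most $ij$.

Let $j>0$. For $j<l<i$, the form $h_l$ is divisible by one of the finitely many irreducible factors of $h_j$, which imposes at least $l+1\geq j+2$ conditions. Hence the tuples with given $(i,j)$ have codimension at least
$$
\tbinom{j+2}3+(j+2)(i-j-1)=ij+\left(\tbinom{j+2}3-j(j+1)\right)+2(i-j-1).
$$
This number is always at least $ij-2$. It is at least $ij$ unless $i=j+1$ and $j\leq3$.

Now take $u=N-1$. Only the exceptional case needs more work, and there $j+2\leq N-1<m$. Fix $h_j$ and $h_{j+1}$. The ring $\bar R=R/(h_j,h_{j+1})$ is Cohen--Macaulay of dimension one, and $\dim\bar R_l\geq2$ for $l\geq1$. We have
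$$
c(h)\leq ij-\dim\bigl(h_{j+2}\bar R_{m-j-2}\bigr).
$$
A general $h_{j+2}$ is a non-zero-divisor, and it gives $c(h)\leq ij-2$. So the equality $c(h)=ij-1$ imposes at least one further condition. The equality $c(h)=ij$ forces $h_{j+2}=0$ in $\bar R$, which imposes at least two. Subdividing by the value of $c$ gives the required sets.

\smallskip
\emph{Tuples with a common factor.} Write $h=Gh'$, where $G$ has degree $e\in[1,N-1]$ and $h'\in R_{\leq N-1-e}$ is a coprime tuple with indices $(i,j)$. Let $e'$ be the degree of $G/\gcd(G,P)$. The form $P$ has finitely many divisors, up to scalars. So the set $\mathcal S$ of tuples with given $(e,e',i,j)$ satisfies
$$
\dim\mathcal S\leq(r_{e'}-1)+\dim R_{\leq N-1-e}-(ij-2).
$$
On this set,
$$
c(h)\leq\dim\bigl(R/(P,G)\bigr)_m+ij=r_m-r_N-r_{m-e}+r_{N-e'}+ij .
$$
By convexity, $r_{e'}+r_{N-e'}\leq r_N+1$. Adding the two bounds and using \eqref{eq:D}, we obtain
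$$
\dim\mathcal S+c(h)\leq\dim R_{\leq N-1}-D(e)+2\leq\dim R_{\leq N-1}.\qedhere
$$
\end{proof}

\end{document}
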